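\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathfrak{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\an}{\mathsf{a}}
\newcommand{\ol}{\overline}
\newcommand{\hh}{\tfrac12}
\newcommand{\de}{\mathrm{d}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Cour}[1]{[\![#1]\!]}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ad}{Ad}

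\begin{document}
\title{A direct proof of the Lifting Theorem for Manin pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lifting Theorem of Meinrenken and Tawfik identifies quasi-Poisson spaces over a moment map target $\Q$ with those over a quotient $\Q/K$. In particular, it trades $D/G$-valued moment maps for $D$-valued ones. We prove the theorem without reducing any Courant algebroid or Courant morphism. A quasi-Poisson structure is encoded as a bundle map into the tangent bundle, and both directions of the correspondence are read off from one formula.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(\dd,\g)$ be a Manin pair, integrated by Lie groups $G\subseteq D$. Alekseev and Kosmann-Schwarzbach \cite{AK} attached to these data a theory of quasi-Poisson $G$-manifolds with moment maps into $D/G$. Through the work of Bursztyn, Crainic, Iglesias Ponte and \v{S}evera \cite{BC1,BC2,BCS,BIS}, such spaces came to be understood as Dirac morphisms.

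In \cite{MT}, Meinrenken and Tawfik discovered that pulling back the bundle $D\to D/G$ turns this theory into an equivalent one, with symmetry group $G\times G$ and moment maps into $D$. Their \emph{Lifting Theorem} \cite[Theorem 5.5]{MT} applies more generally to the quotient $\Q'=\Q/K$ of a moment map target by a suitable normal subgroup $K\subseteq G$. It matches quasi-Poisson $G$-manifolds over $\Q$ with quasi-Poisson $G/K$-manifolds over $\Q'$, and it respects the property of being quasi-symplectic.

The proof in \cite{MT} has several layers. It starts from the reduction of Courant algebroids \cite{BCG}, and identifies the Dirac structure over $\Q'$ as a reduction of that over $\Q$. It then quotes a correspondence between Courant morphisms and their reductions, from the work of Cabrera, Gualtieri and Meinrenken \cite[Theorem 3.8]{CGM}. Finally, the existence and uniqueness conditions for Dirac morphisms are verified in both directions \cite[Appendix B]{MT}. The theorem is also related to the Morita invariance results of Xu \cite[Theorem 4.19]{Xu} and Mayrand \cite{May}, which are formulated for quasi-symplectic groupoids.

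The proof given here needs none of these results, because it works with maps in place of relations. A $G$-manifold $M$ carries the vector bundle
\[
P=\{(\zeta,\mu)\in\dd\times T^*M\mid \ip{\zeta,\xi}=\mu(\xi_M)\ \text{ for all }\xi\in\g\},
\]
and a quasi-Poisson structure is the graph of a bundle map $X\colon P\to TM$. Given an equivariant map $\Phi\colon M\to\Q$, and putting $M'=M/K$, we have
\[
TM=TM'\times_{T\Q'}T\Q,
\]
so that $X$ has two components. The moment map condition prescribes the $T\Q$-component, and the $TM'$-component is the quasi-Poisson structure of $M'$. This is the content of Equation \eqref{eq:main} below, which serves both to descend and to lift. The conditions for a Dirac morphism need no further attention, and the integrability conditions on $M$ and $M'$ agree term by term. We obtain the full theorem, as an equivalence of categories and for possibly disconnected groups.

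The ingredients have precedents. Once a Lagrangian complement to $\g$ is chosen, $P$ becomes the Lie algebroid $\g\oplus T^*M$ of Bursztyn and Crainic \cite{BC1}, with $X$ as its anchor. The corresponding description of Dirac morphisms as graphs is due to \cite{BCS,BIS}; see also \cite{IX}. Our way of writing the moment map condition as the vanishing of $X$ on certain elements resembles \v{S}evera's notion of a central map \cite{Sev}. The same elements occur as correction terms in the lifted relation of \cite[Appendix B]{MT}. Our contribution is the observation that, with the structure written as the map $X$, the Lifting Theorem comes down to the universal property of a fiber product.

Section \ref{sec:ham} recalls the definitions and introduces $X$. The Lifting Theorem is proved in Section \ref{sec:lift}, and then specialized to $D\to D/G$. The appendix derives the standard facts on the Courant tensor that we use.

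\section{Moment maps and Hamiltonian maps}\label{sec:ham}

\subsection{Quasi-Poisson manifolds with moment maps}
We follow the conventions of \cite{MT}. Thus $\dd$ is a Lie algebra with an invariant metric $\ip{\cdot,\cdot}$, and $\g=\g^\perp$ is a subalgebra. The Manin pair $(\dd,\g)$ is assumed to be \emph{$G$-equivariant}: a Lie group $G$ with Lie algebra $\g$ acts on $\dd$ by isometric automorphisms, in a way that extends its adjoint action on $\g$ and integrates the adjoint action of $\g$ on $\dd$.

A $G$-equivariant \emph{moment map target} is a manifold $\Q$ with a transitive $\dd$-action $\an\colon\Q\times\dd\to T\Q$, $\zeta\mapsto\zeta_\Q$, whose stabilizers are Lagrangian, and with a $G$-action that integrates the $\g$-action and makes $\an$ equivariant. Define $\an^*\colon T^*\Q\to\dd$ by $\ip{\an^*\nu,\zeta}=\nu(\zeta_\Q)$. Its range at a point is the orthogonal of the stabilizer. Hence $\dim\Q=\dim\g$, and
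\begin{equation}\label{eq:aa}
(\an^*\nu)_\Q=0,\qquad \ip{\an^*\nu,\an^*\nu}=0.
\end{equation}

Let $M$ be a $G$-manifold and $\Phi\colon M\to\Q$ an equivariant map. Write the elements of the bundle $\dd\times\ol{\T M}\to M$ as triples $(\zeta,v,\mu)$, with $\zeta\in\dd$, $v\in T_mM$ and $\mu\in T_m^*M$. The metric on this bundle is
\[
\ip{(\zeta_1,v_1,\mu_1),(\zeta_2,v_2,\mu_2)}=\ip{\zeta_1,\zeta_2}-\mu_1(v_2)-\mu_2(v_1).
\]
Identifying $M$ with $\gr(\Phi)\subseteq\Q\times M$, we regard $\dd\times\ol{\T M}$ as the restriction of the Courant algebroid $(\Q\times\dd)\times\ol{\T M}$ to this graph.

\begin{definition}[\cite{BIS,MT}]\label{def:qp}
A \emph{quasi-Poisson structure} on the $G$-manifold $M$, with moment map $\Phi$, is a $G$-equivariant Dirac morphism $(\T M,TM)\dashrightarrow(\Q\times\dd,\Q\times\g)$ over $\Phi$ that induces the given $\g$-action. In other words, it is a $G$-invariant Lagrangian subbundle $R\subseteq\dd\times\ol{\T M}$ such that:
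\begin{enumerate}[label=(R\arabic*)]
\item for $\xi\in\g$, one has $(\xi,v,0)\in R$ if and only if $v=\xi_M$;
\item $T\Phi(v)=\zeta_\Q$ for all $(\zeta,v,\mu)\in R$;
\item $R$ is involutive for the Courant bracket.
\end{enumerate}
It is \emph{quasi-symplectic} if the projection $R\to TM$ is onto.
\end{definition}

\subsection{Hamiltonian maps}
Let
\begin{equation}\label{eq:P}
P=\{(\zeta,\mu)\in\dd\times T^*M\mid \ip{\zeta,\xi}=\mu(\xi_M)\ \text{ for all }\xi\in\g\}.
\end{equation}
Since $\dd\to\g^*$ is onto, this is a $G$-equivariant vector bundle of rank $\dim\g+\dim M$. It contains $\g$, as the pairs $(\xi,0)$. By equivariance of $\Phi$, it also receives an equivariant bundle map
\[
n\colon\Phi^*T^*\Q\to P,\qquad n(\nu)=(\an^*\nu,\Phi^*\nu).
\]

\begin{definition}
A \emph{Hamiltonian map} for $(M,\Phi)$ is a $G$-equivariant bundle map $X\colon P\to TM$ such that
\begin{enumerate}[label=(H\arabic*)]
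\item $\mu(X(\zeta,\mu))=\hh\ip{\zeta,\zeta}$ for all $(\zeta,\mu)\in P$;
\item $X\circ n=0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:graph}
The $G$-invariant Lagrangian subbundles satisfying \textup{(R1)} and \textup{(R2)} are exactly the graphs
\[
R=\{(\zeta,X(\zeta,\mu),\mu)\mid(\zeta,\mu)\in P\}
\]
of Hamiltonian maps. In particular, every Hamiltonian map satisfies
\begin{equation}\label{eq:auto}
X(\xi,0)=\xi_M\quad(\xi\in\g),\qquad T\Phi(X(\zeta,\mu))=\zeta_\Q.
\end{equation}
\end{proposition}

\begin{proof}
A Lagrangian subbundle $R$ satisfying (R1) is orthogonal to all $(\xi,\xi_M,0)$, so forgetting $v$ maps it into $P$. This map is injective by (R1) for $\xi=0$, and hence bijective by comparison of ranks. Thus $R$ is the graph of some $X$, and its isotropy is (H1).

Conversely, (H1) makes the graph of $X$ isotropic of half rank, hence Lagrangian. The graph is orthogonal to $(\xi,\xi_M,0)$ by \eqref{eq:P}, and therefore contains this element. This gives (R1).

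Condition (R2) says that all $(\an^*\nu,0,\Phi^*\nu)$ lie in $R^\perp=R$, which is (H2). Finally, the graph is invariant if and only if $X$ is equivariant.
\end{proof}

Condition (R3) is the vanishing of the \emph{Courant tensor} of the graph, which we view as a 3-form $\Upsilon\in\Gamma(\wedge^3P^*)$. We need two standard properties, both derived in Appendix \ref{app}. First,
\begin{equation}\label{eq:basic}
\Upsilon(\cdot,\cdot,n(\nu))=0.
\end{equation}
Second, for sections $x_i=(\zeta_i,\mu_i)$ of $P$, with $v_i=X(x_i)$,
\begin{equation}\label{eq:tensor}
\begin{split}
\Upsilon(x_1,x_2,x_3)={}&\ip{[\zeta_1,\zeta_2]+\Lie_{v_1}\zeta_2-\Lie_{v_2}\zeta_1,\,\zeta_3}+\ip{\Lie_{v_3}\zeta_1,\zeta_2}\\
&-\mu_3([v_1,v_2])-\iota_{v_3}(\Lie_{v_1}\mu_2-\iota_{v_2}\de\mu_1).
\end{split}
\end{equation}
In summary, \emph{a quasi-Poisson structure with moment map $\Phi$ is a Hamiltonian map with $\Upsilon=0$, and it is quasi-symplectic if and only if $X$ is onto.}

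Following \cite{BIS}, a \emph{morphism} of such spaces is an equivariant map $f\colon M_1\to M_2$, with $\Phi_2\circ f=\Phi_1$, under which $R_2$ is the forward image of $R_1$. In terms of Hamiltonian maps, the last condition reads
\begin{equation}\label{eq:mor}
Tf\big(X_1(\zeta,f^*\mu)\big)=X_2(\zeta,\mu)
\end{equation}
for all $m\in M_1$ and all $(\zeta,\mu)\in P_2|_{f(m)}$.

\section{Quotients and lifts}\label{sec:lift}

\subsection{The quotient target}\label{subsec:target}
We recall the setting of \cite[Section 5.1]{MT}. Let $\cc$ be a Lie subalgebra with $\g\subseteq\cc\subseteq\dd$. By invariance of the metric, $\kk=\cc^\perp\subseteq\g$ is an ideal in $\cc$. Hence
\[
(\dd',\g')=(\cc/\kk,\g/\kk)
\]
is a Manin pair, and the quotient map $\cc\to\dd'$, $\zeta\mapsto\zeta'$, preserves brackets and inner products. Let $K\subseteq G$ be a closed normal subgroup with Lie algebra $\kk$, such that $(\dd',\g')$ is equivariant for the induced action of $G'=G/K$. (That is, $K$ acts trivially on $\dd'$. This is automatic for connected $K$, and is needed for the statement of the theorem to make sense.)

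Suppose that $K$ acts freely and properly on $\Q$, with quotient map $p\colon\Q\to\Q'$. For $\zeta\in\cc$, the vector field $\zeta_\Q$ is $K$-invariant modulo vertical vector fields. It therefore projects to a vector field $\zeta'_{\Q'}$, which depends only on $\zeta'$. This defines a $G'$-equivariant action $\an'$ of $\dd'$ on $\Q'$. Dually, $\an^*\nu$ lies in $\cc$ if and only if $\nu=p^*\nu'$ for some $\nu'$, and
\begin{equation}\label{eq:dual}
(\an^*p^*\nu')'=\an'^*\nu'.
\end{equation}

As observed in \cite{MT}, $\Q'$ is again a moment map target. Indeed, \eqref{eq:aa} and \eqref{eq:dual} give $\an'\an'^*=0$, so the stabilizers are coisotropic. If $\an'^*\nu'=0$, then $\an^*p^*\nu'$ is an element of $\kk$ with vanishing generating vector. It is thus zero, and so $\nu'=0$. Hence $\an'$ is onto, and since $\dim\Q'=\dim\g'$ the stabilizers are Lagrangian.

\subsection{The Lifting Theorem}

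\begin{theorem}[Meinrenken--Tawfik]\label{th:lift}
The constructions
\[
M\mapsto M'=M/K,\qquad M'\mapsto M=M'\times_{\Q'}\Q
\]
define mutually inverse equivalences between the categories of
\begin{itemize}
\item quasi-Poisson $G$-manifolds with $\Q$-valued moment maps, and
\item quasi-Poisson $G'$-manifolds with $\Q'$-valued moment maps.
\end{itemize}
The space $M$ is quasi-symplectic if and only if $M'$ is.
\end{theorem}

For the underlying manifolds with their equivariant maps, this is a familiar property of principal bundles. An equivariant map $\Phi\colon M\to\Q$ forces the $K$-action on $M$ to be free and proper, and the diagram
\[
\begin{CD}
M @>{\Phi}>> \Q\\
@V{q}VV @VV{p}V\\
M' @>>{\Phi'}> \Q'
\end{CD}
\]
exhibits $M$ as the pullback of the principal $K$-bundle $p$. Conversely, the pullback of $p$ under any $G'$-equivariant map $\Phi'$ is a $G$-manifold, for the diagonal action. We may therefore fix such a diagram, and compare quasi-Poisson structures on $M$ and $M'$. We write tangent vectors to $M$ as pairs, using
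\[
TM=TM'\times_{T\Q'}T\Q.
\]
Let $P',n'$ be the analogues of $P,n$ for $(M',\Phi')$, and put
\[
H=\{(\zeta,\mu)\in P\mid\zeta\in\cc\}.
\]

\begin{lemma}\label{lem:H}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $H$ is a $G$-invariant subbundle, and $P=H+\ran(n)$.
\item $H$ consists of the pairs $x=(\zeta,q^*\mu')$ with $\zeta\in\cc$ and $x':=(\zeta',\mu')\in P'$. The map $x\mapsto x'$ identifies $(H/\kk)/K$ with $P'$.
\item $n(\nu)\in H$ if and only if $\nu=p^*\nu'$ for some $\nu'$, and then $n(\nu)'=n'(\nu')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) $H$ is the kernel of the equivariant map $P\to M\times\kk^*$ given by $(\zeta,\mu)\mapsto\ip{\zeta,\cdot}|_\kk$. This map takes $n(\nu)$ to the functional $\xi\mapsto\nu(\xi_\Q)$. Since $K$ acts freely on $\Q$, it is already surjective on $\ran(n)$.

(b) Taking $\xi\in\kk$ in \eqref{eq:P}, we see that an element of $P$ has $\zeta\in\cc$ if and only if $\mu=q^*\mu'$ for some $\mu'$. For pairs of this form, the equations defining $P$ are those defining $P'$. Thus $H/\kk=q^*P'$, and this is $K$-equivariant because $K$ acts trivially on $\dd'$.

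(c) This follows from \eqref{eq:dual} and $\Phi^*p^*=q^*\Phi'^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lift}]
We show that the formula
\begin{equation}\label{eq:main}
X\big(x+n(\nu)\big)=\big(X'(x'),\ \zeta_\Q\big),\qquad x=(\zeta,q^*\mu')\in H,
\end{equation}
gives a bijection between Hamiltonian maps $X$ for $M$ and $X'$ for $M'$. By Lemma \ref{lem:H}(a),(b), each of the two maps determines the other through \eqref{eq:main}, so only existence has to be proved.

\smallskip\noindent\emph{Descent.}
Let $X$ be given. The map $Tq\circ X|_H$ is $K$-invariant, and vanishes on $\kk$ by \eqref{eq:auto}. By Lemma \ref{lem:H}(b), it descends to a $G'$-equivariant bundle map $X'\colon P'\to TM'$. This map inherits (H1), since $\ip{\zeta',\zeta'}=\ip{\zeta,\zeta}$, and it inherits (H2) by Lemma \ref{lem:H}(c). Equation \eqref{eq:main} holds by (H2) and \eqref{eq:auto}.

\smallskip\noindent\emph{Lift.}
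Let $X'$ be given. The right side of \eqref{eq:main} is a tangent vector to $M$, since
\[
T\Phi'(X'(x'))=\zeta'_{\Q'}=Tp(\zeta_\Q).
\]
If $x+n(\nu)=0$, its first component vanishes by Lemma \ref{lem:H}(c) and (H2), and its second component vanishes by \eqref{eq:aa}. It therefore factors through the surjective bundle map $H\oplus\Phi^*T^*\Q\to P$, and defines a smooth, $G$-equivariant $X$. Property (H2) holds by construction. Property (H1) holds because, using \eqref{eq:aa},
\begin{align*}
(q^*\mu'+\Phi^*\nu)\big(X'(x'),\zeta_\Q\big)
&=\hh\ip{\zeta,\zeta}+\ip{\an^*\nu,\zeta}\\
&=\hh\ip{\zeta+\an^*\nu,\ \zeta+\an^*\nu}.
\end{align*}

\smallskip\noindent\emph{Integrability.}
By \eqref{eq:basic} and Lemma \ref{lem:H}(a), $\Upsilon$ vanishes if and only if it vanishes on $H$. Now $H$ is spanned by sections $x_i=(q^*\zeta_i,q^*\mu_i')$, where $\zeta_i\colon M'\to\cc$ is a function and $x_i'=(\zeta_i',\mu_i')$ is a section of $P'$. For such sections, \eqref{eq:main} shows that $X(x_i)$ is $q$-related to $X'(x_i')$. Since $\cc\to\dd'$ preserves brackets and inner products, every term of \eqref{eq:tensor} is the pullback of the corresponding term on $M'$. Hence
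\[
\Upsilon(x_1,x_2,x_3)=q^*\big(\Upsilon'(x_1',x_2',x_3')\big).
\]
The $x_i'$ are arbitrary sections of $P'$, so $\Upsilon=0$ if and only if $\Upsilon'=0$.

\smallskip\noindent\emph{The quasi-symplectic case.}
The range of $X$ contains $\ker(Tq)$ by \eqref{eq:auto}, and projects onto the range of $X'$ by \eqref{eq:main}. Thus $\ran(X)=(Tq)^{-1}(\ran(X'))$, and $X$ is onto if and only if $X'$ is.

\smallskip\noindent\emph{Morphisms.}
The equivariant maps $f\colon M_1\to M_2$ over $\Q$ are exactly the maps $f'\times\operatorname{id}_\Q$, with $f'\colon M_1'\to M_2'$ equivariant over $\Q'$. Both sides of \eqref{eq:mor} vanish on $\ran(n_2)$. On $H_2$, both have $T\Q$-component $\zeta_\Q$, and equality of their $TM_2'$-components is condition \eqref{eq:mor} for $f'$. Hence $f$ is a morphism if and only if $f'$ is.
\end{proof}

\begin{remark}
Transitivity of the $\dd$-action was used only to check that $\Q'$ is transitive as well. The proof applies unchanged to any $G$-equivariant $\dd$-manifold $\Q$ with coisotropic stabilizers, on which $K$ acts freely and properly.
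\end{remark}

\subsection{From $D/G$-valued to $D$-valued moment maps}
Let $D$ be a Lie group with Lie algebra $\dd$, whose adjoint action preserves the metric, and let $G\subseteq D$ be closed. The action $(d_1,d_2)\cdot d=d_1dd_2^{-1}$ has the Lagrangian stabilizer algebras $\{(\Ad_d\zeta,\zeta)\mid\zeta\in\dd\}$. It therefore makes $D$ a moment map target for the $G\times G$-equivariant Manin pair $(\dd\oplus\ol\dd,\g\oplus\g)$.

\begin{corollary}
Pulling back the bundle $D\to D/G$ is an equivalence from quasi-Poisson $G$-manifolds with $D/G$-valued moment maps to quasi-Poisson $G\times G$-manifolds with $D$-valued moment maps. It restricts to an equivalence between the quasi-symplectic spaces.
\end{corollary}

\begin{proof}
Take $\cc=\dd\oplus\g$ and $K=\{e\}\times G$. Then $\kk=0\oplus\g$, and $K$ acts trivially on $\cc/\kk=\dd$. Its action on $D$ is principal, with quotient target $D/G$. Now apply Theorem \ref{th:lift}.
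\end{proof}

Inverting in $D$ and exchanging the two factors gives the same statement for the Manin pair $(\ol\dd\oplus\dd,\g\oplus\g)$, which is the form used for fusion in \cite{MT}.

\appendix
\section{The Courant tensor}\label{app}

The material in this appendix is standard; see \cite{LWX,BIS,LM}. The bracket of a Courant algebroid $\mathbb{A}$ with anchor $\rho$ satisfies
\begin{gather*}
\Lie_{\rho(\sigma_1)}\ip{\sigma_2,\sigma_3}=\ip{\Cour{\sigma_1,\sigma_2},\sigma_3}+\ip{\sigma_2,\Cour{\sigma_1,\sigma_3}},\\
\Cour{\sigma_1,\sigma_2}+\Cour{\sigma_2,\sigma_1}=\rho^*\de\ip{\sigma_1,\sigma_2},\\
\Cour{\sigma_1,h\sigma_2}=h\Cour{\sigma_1,\sigma_2}+(\Lie_{\rho(\sigma_1)}h)\,\sigma_2,\qquad
\rho\Cour{\sigma_1,\sigma_2}=[\rho(\sigma_1),\rho(\sigma_2)].
\end{gather*}
Let $R$ be a Lagrangian subbundle of $\mathbb{A}$ along a submanifold $S$, with $\rho(R)\subseteq TS$. For sections $\sigma_i$ of $\mathbb{A}$ that restrict to sections of $R$, put
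\[
\Upsilon(\sigma_1,\sigma_2,\sigma_3)=\ip{\Cour{\sigma_1,\sigma_2},\sigma_3}\big|_S.
\]
One calls $R$ \emph{involutive} if such sections are closed under the bracket, that is, if $\Upsilon=0$. The functions $\ip{\sigma_i,\sigma_j}$ vanish on $S$, so the first two identities show that $\Upsilon$ is totally skew-symmetric. Being tensorial in its last argument, it is a section of $\wedge^3R^*$. If $\beta$ is conormal to $S$, then $\rho^*\beta\in R^\perp=R$, and
\[
\Upsilon(\sigma_1,\sigma_2,\rho^*\beta)=\beta([\rho(\sigma_1),\rho(\sigma_2)])=0.
\]

In our situation $\mathbb{A}=(\Q\times\dd)\times\ol{\T M}$ and $S=\gr(\Phi)$. Here $\Q\times\dd$ has anchor $\an$ and the Lie bracket of $\dd$ on constant sections, while $\ol{\T M}$ is the standard Courant algebroid with the opposite metric. The condition $\rho(R)\subseteq TS$ is (R2). The conormal vectors are $\beta=(\nu,-\Phi^*\nu)$, and $\rho^*\beta=(\an^*\nu,0,\Phi^*\nu)$. This proves \eqref{eq:basic}.

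To compute $\Upsilon$, extend sections $\sigma_i=(\zeta_i,v_i,\mu_i)$ of $R$ to $\Q\times M$ so that they are constant along $\Q$. Expanding the $\zeta_i$ in a basis of $\dd$ and using the second and third identities, we obtain
\[
\begin{split}
\Cour{\sigma_1,\sigma_2}=\big(&[\zeta_1,\zeta_2]+\Lie_{v_1}\zeta_2-\Lie_{v_2}\zeta_1,\ \ [v_1,v_2],\\
&\Lie_{v_1}\mu_2-\iota_{v_2}\de\mu_1-\ip{\de\zeta_1,\zeta_2}\big).
\end{split}
\]
Pairing with $\sigma_3$ gives \eqref{eq:tensor}. Since this formula does not involve $\Q$, condition (R3) is also equivalent to $R$ being a Dirac structure in $\dd\times\ol{\T M}$. Thus Definition \ref{def:qp} includes the underlying Dirac morphism $(\T M,TM)\dashrightarrow(\dd,\g)$ required in \cite{MT}.

\end{document}
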